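\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\title{Chromatic spectra of Kirkman triple systems\\ and resolvable designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The chromatic number of a block design is the least number of colours with which its points can be coloured so that every block receives more than one colour. Burgess, Cavenagh, Danziger and Pike found, for each $\delta\geq 3$, infinitely many Kirkman triple systems with chromatic number $\delta$. They conjectured that such systems exist for all sufficiently large orders $v\equiv 3\pmod 6$.

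We prove this conjecture and show that $v\geq(6+o(1))\delta^2\ln\delta$ suffices, which is best possible up to a constant factor. We obtain the corresponding result, again with a bound of the optimal order, for resolvable designs of every block size $k\geq 3$ and every index $\lambda$. We also show that a $4$-chromatic Kirkman triple system exists for every $v\equiv 3\pmod 6$ with $v\geq 81$.
\end{abstract}

\section{Introduction}

A {\em balanced incomplete block design}, or $(v,k,\lambda)$-BIBD, consists of $v$ {\em points} and a multiset of $k$-sets of points, called {\em blocks}, in which any two points occur together exactly $\lambda$ times. It is {\em resolvable} if its blocks can be divided into {\em parallel classes}, each of which partitions the point set. This requires that $k\mid v$ and $(k-1)\mid\lambda(v-1)$, and we call positive integers $v$ with these two properties {\em admissible}. A resolvable $(v,3,1)$-BIBD with a chosen division into parallel classes is a {\em Kirkman triple system}, or KTS$(v)$; here the admissible orders are $v\equiv3\pmod 6$.

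A colouring of the points of a design $S$ is {\em weak} if every block receives at least two colours. The least number of colours in a weak colouring is the {\em chromatic number} $\chi(S)$, and $S$ is {\em $\delta$-chromatic} if $\chi(S)=\delta$. In a weak $2$-colouring of a $(v,3,\lambda)$-BIBD, two thirds of all pairs of points would receive both colours, which is impossible for $v>4$. Throughout the paper we therefore take $k\geq 3$ and write
\[
c=\begin{cases}3&\text{if }k=3,\\ 2&\text{if }k\geq4\end{cases}
\]
for the smallest chromatic number that we can hope for.

De Brandes, Phelps and R\"odl~\cite{dBPR} proved that for each $\delta\geq3$ there are $\delta$-chromatic Steiner triple systems of all orders $v\equiv1,3\pmod 6$ beyond a bound of order $\delta^2\ln\delta$. Horsley and Pike~\cite{HP} proved the asymptotic existence of $\delta$-chromatic $(v,k,\lambda)$-BIBDs for all $k$, $\lambda$ and $\delta\geq c$. Neither result provides resolvable designs. Colourings of Kirkman triple systems were studied by Burgess, Cavenagh, Danziger and Pike~\cite{BCDP}. They constructed a $3$-chromatic KTS$(v)$ for every admissible $v>3$, a $4$-chromatic KTS$(v)$ for $v\equiv33,129\pmod{384}$, and infinitely many $\delta$-chromatic systems for each $\delta\geq 3$. In~\cite[Section~7]{BCDP} they conjectured, first for $\delta=4$ and then for every $\delta\geq3$, that all sufficiently large admissible orders occur. They also proposed studying other block sizes and indices.

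We prove both conjectures. After collecting the required constructions in Section~\ref{frames}, we treat four colours in Section~\ref{four}, where we obtain an explicit bound.

\begin{theorem}\label{Thm-four}
If $v\equiv3\pmod 6$ and either $v=63$ or $v\geq81$, then there exists a $4$-chromatic {\rm KTS}$(v)$.
\end{theorem}

In Section~\ref{arbitrary} we prove the general conjecture, in a form which allows $\delta$ to grow with $v$.

\begin{theorem}\label{Thm-KTS}
Let $0<\eps<1$. For all sufficiently large $v\equiv3\pmod6$ and every integer $\delta$ with
\[
3\leq\delta\leq(1-\eps)\sqrt{\frac{v}{3\ln v}},
\]
there exists a $\delta$-chromatic {\rm KTS}$(v)$.
\end{theorem}

In Section~\ref{general} we extend this to all block sizes and indices. The extension uses a decomposition theorem of Keevash~\cite{KeevashII}, which is not needed for Theorems~\ref{Thm-four} and~\ref{Thm-KTS}.

\begin{theorem}\label{Thm-general}
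Let $k\geq3$, $\lambda\geq1$ and $0<\eps<1$. For all sufficiently large admissible $v$ and every integer $\delta$ with
\[
c\leq\delta\leq(1-\eps)\left(\frac{\lambda v}{k\ln v}\right)^{1/(k-1)},
\]
there exists a $\delta$-chromatic resolvable $(v,k,\lambda)$-{\rm BIBD}.
\end{theorem}

The upper end of this range is optimal up to a constant factor, even among designs which are not resolvable. This gives the order of magnitude of the threshold for existence.

\begin{corollary}\label{Cor-threshold}
Let $k\geq 3$ and $\lambda\geq1$. For each $\delta\geq c$ there is a least positive integer $v_0(\delta)$ such that a $\delta$-chromatic resolvable $(v,k,\lambda)$-{\rm BIBD} exists for all admissible $v\geq v_0(\delta)$. As $\delta\to\infty$,
\[
v_0(\delta)=\Theta(\delta^{k-1}\ln\delta)
\quad\text{and}\quad
v_0(\delta)\leq\left(\frac{k(k-1)}{\lambda}+o(1)\right)\delta^{k-1}\ln\delta .
\]
\end{corollary}

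Our proofs start from a weakly $c$-coloured resolvable design built from many pieces, each of which can be relabelled without losing resolvability. Relabelling all of the pieces at random makes the chromatic number large, and relabelling them gradually passes through every intermediate value. Both ideas have precedents for designs without resolvability. Random systems on the blocks of a transversal design or plane are used in~\cite{dBPR,PR}, and chains of designs whose chromatic numbers change by at most one are used in~\cite{dBPR,HP}. For $\lambda=1$, the constant in Theorem~\ref{Thm-general} matches the lower bound on the chromatic number given by the partial Steiner systems with small independence number of Eustis and Verstra\"ete~\cite{EV}. The $3$-coloured Kirkman triple systems that we use as ingredients are those of~\cite{BCDP}.

\section{Coloured frames}\label{frames}

A {\em group divisible design} (GDD) is a triple $(X,\cG,\cL)$, where $\cG$ partitions the point set $X$ into {\em groups} and $\cL$ is a set of blocks, such that two points lie together in one block if they are in different groups and in no block otherwise. It has {\em type} $g^u$ if there are $u$ groups, each of size $g$; types such as $g^um^1$ are read similarly. A {\em transversal design} TD$(s,q)$ is a GDD of type $q^s$ with blocks of size $s$. It exists whenever $q$ is prime and $2\leq s\leq q+1$.

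A {\em frame} is a GDD with blocks of size $k$ whose blocks are divided into {\em partial classes}, each partitioning the complement of some group. It is well known that a group $G$ is missed by exactly $|G|/(k-1)$ partial classes. Our frames always have index $1$, whatever the value of $\lambda$.

Let $W$ be a nonempty subset of $V$. A {\em resolvable design on $V$ with hole $W$} is a multiset of $k$-subsets of $V$ covering no pair inside $W$ and every other pair $\lambda$ times, divided into $\lambda|V\setminus W|/(k-1)$ {\em full} classes which partition $V$ and $\lambda(|W|-1)/(k-1)$ {\em short} classes which partition $V\setminus W$.

The following constructions are standard; see~\cite{Stinson} for $k=3$. We write $[h]=\{1,\dots,h\}$ and call the sets $\{x\}\times[h]$ {\em fibres}.

\begin{lemma}\label{Lemma-standard}
\leavevmode
\begin{enumerate}
\item[a)] Let $(X,\cG,\cL)$ be a {\rm GDD}. For each $\ell\in\cL$, take a frame on $\ell\times[h]$ whose groups are the fibres. The union of these frames is a frame with groups $G\times[h]$, $G\in\cG$.
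\item[b)] Let $F$ be a frame and $Y$ a set of $h$ new points. For each group $G$ of $F$, take a frame on $G\cup Y$ with groups of size $h$, one of which is $Y$. Together with $F$, these form a frame with groups of size $h$.
\item[c)] Take $\lambda$ frames with the same groups, one of which is $G_0$, and a set $W$ of new points. Take a resolvable {\rm BIBD} of index $\lambda$ on $G_0\cup W$, and a resolvable design on $G\cup W$ with hole $W$ for each other group $G$. The union of all these is a resolvable {\rm BIBD} of index $\lambda$. Deleting the blocks inside $G_0\cup W$ leaves a resolvable design with hole $G_0\cup W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case the pairs are clearly covered correctly, so we describe the classes.

In (a), fix $x\in X$ and $j\leq h/(k-1)$. Take the $j$th partial class missing $\{x\}\times[h]$ from the frame of each block $\ell$ through $x$. The union of these misses exactly $G\times[h]$, where $G$ is the group of $x$.

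In (b), the frame on $G\cup Y$ has $|G|/(k-1)$ partial classes which cover $Y$. Pair them with the partial classes of $F$ missing $G$. For each $j\leq h/(k-1)$, unite over all $G$ the $j$th partial classes missing $Y$.

In (c), pair the $\lambda|G|/(k-1)$ partial classes missing $G$ with classes which partition $G\cup W$. There remain $\lambda(|W|-1)/(k-1)$ classes on $G_0\cup W$, and we extend each of them by one short class from every other group. Each parallel class on $G_0\cup W$ then lies in a parallel class of the whole design, which gives the last assertion.
\end{proof}

\begin{lemma}\label{Lemma-GDD}
Let $q$ be prime, let $3q\leq N\leq q^2$ and let $t=\lfloor N/q\rfloor-1$. There is a {\rm GDD} on $N$ points with $t+2$ groups, each of size between $(q-1)/2$ and $q$, and $q^2$ blocks, each of size $t$, $t+1$ or $t+2$. Every point lies in $q$ blocks.
\end{lemma}

\begin{proof}
We have $q\leq N-tq<2q$. Delete points from two groups of a TD$(t+2,q)$, leaving these groups with sizes $\lfloor (N-tq)/2\rfloor$ and $\lceil (N-tq)/2\rceil$.
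\end{proof}

We now introduce colours. A set coloured with $1,\dots,c$ is {\em balanced} if it has equally many points of each colour. A {\em balanced frame} is a frame with a weak $c$-colouring in which every group is balanced.

\begin{definition}\label{Def-good}
A positive integer $h$ divisible by $k(k-1)$ is a {\em good weight} for $(k,\lambda)$ if the following hold.
\begin{enumerate}
\item[a)] There is a balanced frame of type $h^n$ for all sufficiently large $n$.
\item[b)] For each admissible $w\leq h$ there is a $c$-coloured set $W$ of size $w$ with this property. If $n$ is sufficiently large and $U$ is a balanced set of $hn$ further points, then $U\cup W$ carries both a resolvable $(hn+w,k,\lambda)$-BIBD and a resolvable design with hole $W$, neither having a monochromatic block.
\end{enumerate}
\end{definition}

For Kirkman triple systems, a good weight comes from the main construction of~\cite{BCDP}, which we now recall. A KTS is {\em rainbow} if it has a weak $3$-colouring in which every block of some parallel class receives all three colours. Rainbow systems of orders $9$, $15$, $21$ and $33$ are given in~\cite[Section~2]{BCDP}. For $k=3$, frames of type $g^u$ exist when $u\geq4$, $g$ is even and $3\mid g(u-1)$~\cite{Stinson}, and frames of type $4^u10^1$ exist when $u\geq6$ and $3\mid u$~\cite{GRS}; see also~\cite[Section~3]{BCDP}.

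\begin{construction}[\cite{BCDP}]\label{Con-rainbow}
Let $v=3n+3$, where $n\geq24$ is even. Take a {\em base} frame on $n$ points with $k=3$. Its type is $6^{n/6}$ if $n\equiv0\pmod6$, $2^{n/2}$ if $n\equiv2\pmod6$, $4^{n/4}$ if $n\equiv4\pmod{12}$, and $4^{(n-10)/4}10^1$ if $n\equiv10\pmod{12}$.

Replace each point by a {\em triad} of three points, one of each colour. Identifying the colours with $\mathbb Z_3$, replace each base block by the TD$(3,3)$ on its three triads whose blocks have colour sum $1$. This TD is resolvable and has no monochromatic block, so we obtain a balanced frame. Add one further triad $W$. On each enlarged group together with $W$, place a rainbow KTS, respecting colours, so that the triads form one of its parallel classes. Keep only one copy of the block $W$. By Lemma~\ref{Lemma-standard}(c), the result is a weakly $3$-coloured KTS$(v)$ in which every triad is a block.
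\end{construction}

\begin{lemma}\label{Lemma-18}
The integer $18$ is a good weight for $(3,1)$.
\end{lemma}

\begin{proof}
Replacing points by triads in a frame of type $6^n$, as above, gives a balanced frame of type $18^n$ for each $n\geq4$. Now let $w\in\{3,9,15\}$ and apply Construction~\ref{Con-rainbow} with $v\equiv w\pmod{18}$. If $w=3$, deleting one triad from the block set leaves a balanced hole of size $3$. Otherwise the base frame has a group of size $(w-3)/3$. By Lemma~\ref{Lemma-standard}(c), deleting the blocks of the corresponding KTS$(w)$ leaves a balanced hole of size $w$. In each case the complement of the hole is also balanced.
\end{proof}

Finally, we record the observation that lets us reach a prescribed chromatic number.

\begin{lemma}\label{Lemma-step}
Let $S$ and $S'$ be designs on the same points, and let $Z$ be a set of points containing no block of either. If $S$ and $S'$ have the same blocks disjoint from $Z$, then $|\chi(S)-\chi(S')|\leq1$.
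\end{lemma}

\begin{proof}
Take a weak colouring of either design and recolour all of $Z$ with one new colour. The result is a weak colouring of the other design.
\end{proof}

\section{Kirkman triple systems with chromatic number four}\label{four}

There are twelve TD$(3,3)$s on three given triads, corresponding to the Latin squares of order $3$. Any one is obtained from any other by permuting points within triads, so all are resolvable. We will choose among them at random in Construction~\ref{Con-rainbow}. A block is {\em rainbow} if it receives three colours.

\begin{lemma}\label{Lemma-triads}
Colour three triads arbitrarily with three colours so that none is monochromatic. Suppose that some {\rm TD}$(3,3)$ on these triads has no monochromatic block and at most one rainbow block. Then a uniformly random {\rm TD}$(3,3)$ on them has no monochromatic block with probability at most $1/3$.
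\end{lemma}

\begin{proof}
Let colour $i$ occur $x_i$, $y_i$ and $z_i$ times in the three triads; each of these numbers is at most $2$. Suppose first that $x_iy_iz_i\geq2$ for some $i$, say with $z_i=2$. Choose a point of colour $i$ in each of the first two triads. The third point of the block through them is uniformly distributed, and so has colour $i$ with probability $2/3$.

We may therefore assume that $x_iy_iz_i\leq1$ for each $i$. In the given TD, each block is either rainbow or contains exactly one monochromatic pair. Its number of rainbow blocks is thus $\sum_if(x_i,y_i,z_i)$, where
\[
f(x,y,z)=x+y+z-xy-yz-zx.
\]
For $x,y,z\in\{0,1,2\}$ with $xyz\leq1$ we have $f\geq0$, with equality only at $(0,0,0)$, $(1,1,1)$ and the permutations of $(2,2,0)$. Hence two colours have vectors of these forms, and the sum of their vectors has all entries in $\{1,2,3\}$. It follows that one of the two is $(1,1,1)$. If the other is $(0,0,0)$, then the third colour has vector $(2,2,2)$, which we have excluded. If the other is, say, $(2,2,0)$, then the third is $(0,0,2)$, which gives two rainbow blocks. So all three vectors are $(1,1,1)$.

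Now label the points of each triad by their colours in $\mathbb Z_3$. The twelve TDs are given by the equations $x+\alpha y+\beta z=\gamma$ with $\alpha,\beta\in\{1,-1\}$ and $\gamma\in\mathbb Z_3$. There is a solution with $x=y=z$ unless $\alpha=\beta=1$ and $\gamma\neq0$. The probability in this case is $1/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-four}]
For $v=3n+3\geq81$, let $S_0$ be given by Construction~\ref{Con-rainbow}. For $v=63$, take a KTS$(21)$ as the base, replace its points and blocks by triads and TDs in the same way, and add the triads as a parallel class to obtain $S_0$. In both cases $\chi(S_0)\leq3$, and replacing any of the TDs by others on the same triads again gives a KTS$(v)$.

Let $b$ be the number of base blocks. Then $b\geq 1.1v$. Indeed, $b=70$, $104$, $112$, $120$ for $v=63$, $81$, $87$, $93$ respectively, while for $n\geq32$ we have $b\geq n(n-10)/6\geq3.3(n+1)$.

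Form $S$ by choosing all $b$ TDs independently and uniformly at random. Let $\phi$ be a $3$-colouring which is weak for at least one outcome $S^*$. No triad is monochromatic under $\phi$, because the triads are blocks. Let $m$ be the number of triads which are not rainbow. If the colour classes have sizes $a_1,a_2,a_3$, then the number of rainbow blocks of $S^*$ is
\[
\frac{v(v-1)}6-\sum_{i=1}^3\binom{a_i}2\leq\frac{v(v-1)}6-3\binom{v/3}2=\frac v3 .
\]
Of these, $v/3-m$ are triads, so at most $m$ belong to the TDs. Thus at least $b-m/2$ of the TDs of $S^*$ have at most one rainbow block. By Lemma~\ref{Lemma-triads}, the probability that $\phi$ is weak for $S$ is at most $3^{m/2-b}$.

A triad has $6$ rainbow colourings and $18$ colourings with exactly two colours. Since $6+18\sqrt3<37.2<3^{3.3}$, the expected number of weak $3$-colourings of $S$ is at most
\[
(6+18\sqrt3)^{v/3}\,3^{-b}<3^{1.1v-b}\leq1 .
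\]
Hence some outcome $S_1$ has $\chi(S_1)\geq4$. We can pass from $S_0$ to $S_1$ in steps, each of which interchanges two points of a triad within a single TD. Lemma~\ref{Lemma-step} applies to each step, with $Z$ consisting of those two points. So some system along the way is $4$-chromatic.
\end{proof}

\section{Prescribing an arbitrary chromatic number}\label{arbitrary}

In this section we show that a good weight is all that Theorem~\ref{Thm-general} requires, and deduce Theorem~\ref{Thm-KTS}. Fix $k$, $\lambda$, $\eps$ and a good weight $h$ for $(k,\lambda)$. Implicit constants may depend on these.

Call a block of a frame {\em solitary} if no other block meets the same $k$ groups. Blocks meeting the same groups are strongly correlated under a random relabelling, so we first construct frames with few such blocks.

\begin{lemma}\label{Lemma-solitary}
For all sufficiently large $s$ there is a balanced frame $F_s$ of type $h^s$ in which all but $O(s^{3/2})$ blocks are solitary.
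\end{lemma}

\begin{proof}
Let $N=s-1$, choose a prime $q$ with $\sqrt N\leq q\leq2\sqrt N$, and take the GDD of Lemma~\ref{Lemma-GDD}. Its group sizes and block sizes are all $\Theta(q)$. By Definition~\ref{Def-good}(a) and Lemma~\ref{Lemma-standard}(a), we obtain a balanced frame $F$ on $hN$ points with $O(q)$ groups, each of size $\Theta(q)$.

Add a balanced set $Y$ of size $h$. For each group $G$ of $F$, place on $G\cup Y$ a balanced frame with groups of size $h$, respecting colours and having $Y$ as a group. Relabel this frame by a uniformly random colour-preserving permutation of $G$, independently for each $G$. By Lemma~\ref{Lemma-standard}(b), the result is a balanced frame of type $h^s$. Only $O(q^3)$ of its blocks are not in $F$.

Two distinct points of $G$ fall in the same new group with probability $O(1/q)$. A block $B$ of $F$ can fail to be solitary only because of another block $B'$ of $F$ which meets the same $k$ groups of $F$. There are $O(q^2)$ such blocks $B'$ disjoint from $B$, and each meets the same new groups as $B$ with probability $O(q^{-k})$. There are $O(q)$ which share one point with $B$, and for these the probability is $O(q^{1-k})$. So $B$ fails to be solitary with probability $O(q^{2-k})=O(1/q)$. As $F$ has $O(q^4)$ blocks, the expected number of blocks which are not solitary is $O(q^3)=O(s^{3/2})$.
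\end{proof}

Let $\Pi_s$ be the group of all permutations of the points of $F_s$ which map groups to groups. For $\pi\in\Pi_s$, the image $\pi F_s$ is a frame with the same set of groups as $F_s$.

\begin{lemma}\label{Lemma-random}
There is a constant $L$ such that the following holds whenever $\delta$ is sufficiently large and $L\delta\leq hs\leq3L\delta$. Let $\phi$ be any colouring of the points of $F_s$ with $\delta$ colours, and let $\pi\in\Pi_s$ be uniformly random. Then
\[
\Pr(\phi\text{ is weak for }\pi F_s)\leq\exp\left(-\frac{(1-\eps)(hs)^2}{k(k-1)\delta^{k-1}}\right).
\]
\end{lemma}

\begin{proof}
Set $L=3\binom k2 8^{k-2}h/\eps$ and $a=hs/\delta$, so that $L\leq a\leq3L$. Call a $k$-set {\em transverse} if it meets $k$ different groups.

We first find a large, well-spread family of monochromatic transverse sets. Split each colour class with more than $4\lceil a\rceil$ points into {\em cells} of sizes between $2\lceil a\rceil$ and $4\lceil a\rceil$, and regard every other colour class as a single cell. The cells $C$ within a colour class of size $z\geq0$ satisfy
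\[
\sum|C|^k\geq a^k+ka^{k-1}(z-a).
\]
For a single cell this follows from convexity, and for a split class the left side is at least $(2a)^{k-1}z\geq ka^{k-1}z$. Summing over the $\delta$ colours, we find at least $\delta a^k$ ordered $k$-tuples of points which lie in a common cell. Every cell has size at most $8a$, so the number of these tuples having two entries in the same group is at most
\[
\binom k2h\sum_C|C|^{k-1}\leq\binom k2h(8a)^{k-2}\delta a\leq\frac\eps3\,\delta a^k .
\]
Let $\cM$ be the family of transverse $k$-sets contained in a cell. Then $|\cM|\geq(1-\eps/3)\delta a^k/k!$. Each group meets $O(1)$ members of $\cM$, and hence $|\cM|=\Theta(s)$.

Let $\sigma=\pi^{-1}$. Call $M\in\cM$ a {\em hit} if $\sigma(M)$ is a solitary block of $F_s$, and let $\xi$ be the number of hits. If $\phi$ is weak for $\pi F_s$, then $\xi=0$. The frame $F_s$ has $h^2s(s-1)/(k(k-1))$ blocks, so for large $s$ the number $b$ of solitary blocks is at least $(1-\eps/3)(hs)^2/(k(k-1))$. Each $M$ is a hit with probability $p=b/\bigl(\binom skh^k\bigr)$, and $p\geq k!\,b/(a\delta)^k$. Therefore $\mu=\mathbb E\xi=p|\cM|$ satisfies
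\begin{equation}\label{eq-mu}
\mu\geq\frac{(1-\eps/3)^2(hs)^2}{k(k-1)\delta^{k-1}}
\qquad\text{and}\qquad
\mu=\Theta(sp)=\Theta(s^{3-k})=O(1).
\end{equation}

We claim that for each fixed $j\geq1$,
\begin{equation}\label{eq-moments}
\mathbb E\bigl[\xi(\xi-1)\cdots(\xi-j+1)\bigr]=\mu^j+O(\mu/s).
\end{equation}
Suppose that $\sigma$ has been revealed on a bounded number of groups. We make two observations about the conditional probability that $M\in\cM$ is a hit.
\begin{enumerate}
\item[(i)] If $M$ meets no revealed group, this probability is $(1+O(1/s))p$. Indeed, $\sigma(M)$ is uniform among the transverse sets avoiding the images of the revealed groups. This restriction excludes a proportion $O(1/s)$ both of the transverse sets and of the solitary blocks.
\item[(ii)] If $M$ meets some unrevealed group, this probability is $O(1/s)$. To see this, reveal $\sigma$ on the other $k-1\geq2$ groups that $M$ meets. At most one block contains the images of the corresponding $k-1$ points of $M$, and the image of the last point is uniform among $\Theta(s)$ points.
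\end{enumerate}
The left side of~\eqref{eq-moments} is the sum, over all $j$-tuples of distinct members of $\cM$, of the probability that they are all hits. Given a tuple, form a graph on its members by joining two of them when they meet a common group. There are $(1+O(1/s))|\cM|^j$ tuples whose graph has no edges. By (i), they contribute $(1+O(1/s))\mu^j=\mu^j+O(\mu/s)$.

For $1\leq r<j$, there are $O(s^r)$ tuples whose graph has $r$ components. In such a tuple, choose one member from each component, and a neighbour $M'$ of one chosen member $M$. By (i), the $r$ chosen members are all hits with probability $O(p^r)$. If $M'$ meets the same $k$ groups as $M$, then $M$ and $M'$ cannot both be hits, by the definition of a solitary block. Otherwise $M'$ meets a group which no chosen member meets, and (ii) applies. These tuples therefore contribute $O(s^rp^r/s)=O(\mu/s)$. This proves~\eqref{eq-moments}.

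For fixed even $J$, the Bonferroni inequalities and~\eqref{eq-moments} give
\[
\Pr(\xi=0)\leq\sum_{j=0}^J\frac{(-\mu)^j}{j!}+O(\mu/s)\leq e^{-\mu}+\frac{\mu^{J+1}}{(J+1)!}+O(\mu/s).
\]
Since $\mu$ is bounded above, we can fix $J$ so that the last two terms total at most $\eps\mu e^{-\mu}/3$ for all large $s$. Then $\Pr(\xi=0)\leq e^{-(1-\eps/3)\mu}$, and the lemma follows from~\eqref{eq-mu}.
\end{proof}

\begin{theorem}\label{Thm-good}
If there is a good weight for $(k,\lambda)$, then Theorem~\ref{Thm-general} holds for $k$ and $\lambda$.
\end{theorem}

\begin{proof}
Let $v$ be large and admissible, and write $v=hN+w$ with $0<w\leq h$. Then $w$ is admissible; let $W$ be the coloured set in Definition~\ref{Def-good}(b). Put
\[
\Delta=\left\lfloor(1-\eps)\left(\frac{\lambda v}{k\ln v}\right)^{1/(k-1)}\right\rfloor .
\]
With $L$ as in Lemma~\ref{Lemma-random}, use Bertrand's postulate to choose a prime $q$ such that $\frac54L\Delta\leq v/q\leq\frac52L\Delta$, and let $t=\lfloor N/q\rfloor-1$. Since $ht=v/q+O(1)$ and $k\geq3$, we have
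\[
L\Delta\leq ht<h(t+2)\leq3L\Delta,\qquad htq=(1-o(1))v,\qquad t/q=O(\Delta^2/v)=o(1).
\]
In particular $3q\leq N\leq q^2$, so Lemma~\ref{Lemma-GDD} gives a GDD $(X,\cG,\cL)$ on $N$ points. We call its blocks {\em lines}. Our designs will have point set $(X\times[h])\cup W$, and we colour this set so that each fibre is balanced.

For each $G\in\cG$, place on $(G\times[h])\cup W$ a design from Definition~\ref{Def-good}(b). For one group we use the resolvable BIBD, and for the others we use the design with hole $W$. Call these designs the {\em fillings}. Each has $O(q^2)$ blocks. Under a random colour-preserving permutation of $G\times[h]$, a given block is mapped into a single fibre with probability $O(q^{1-k})=O(q^{-2})$. We may therefore label each filling so that only $O(1)$ of its blocks lie within fibres, and we fix these labellings. Call a line {\em free} if none of its fibres contains a block of a filling. At most $O(t)$ fibres contain such a block, so the number of free lines is $q^2-O(tq)=(1-o(1))q^2$.

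For each line $\ell$, place $\lambda$ copies of $F_{|\ell|}$ on $\ell\times[h]$, with the fibres as groups. However these copies are labelled, parts (a) and (c) of Lemma~\ref{Lemma-standard} show that together with the fillings they form a resolvable $(v,k,\lambda)$-BIBD. Labelling every copy so as to respect colours gives a design $S_0$ with $\chi(S_0)\leq c$.

Now relabel each copy on each free line $\ell$ by a uniformly random element of $\Pi_{|\ell|}$, making all choices independently. By Lemma~\ref{Lemma-random}, a fixed colouring with $\Delta$ colours is weak for the resulting design with probability at most $e^{-E}$, where
\[
E=(1-o(1))\lambda q^2\,\frac{(1-\eps)(ht)^2}{k(k-1)\Delta^{k-1}}
=(1-o(1))\frac{(1-\eps)\lambda v^2}{k(k-1)\Delta^{k-1}}
\geq\frac{1-o(1)}{(1-\eps)^{k-2}}\cdot\frac{v\ln v}{k-1}.
\]
For large $v$, the number of such colourings is $\Delta^v\leq\exp\bigl(v\ln v/(k-1)\bigr)<e^E$. Hence some outcome $S_1$ has $\chi(S_1)>\Delta$.

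The group $\Pi_{|\ell|}$ is generated by those of its elements which move points of at most two fibres. We can therefore pass from $S_0$ to $S_1$ through resolvable $(v,k,\lambda)$-BIBDs, at each step applying one such permutation to one copy on one free line. Consider a step, and let $Z$ be a union of two fibres of that line which contains all the moved points. Blocks disjoint from $Z$ are unchanged. No block of a frame lies in $Z$, since each meets $k\geq3$ fibres. The two fibres come from different groups of $\cG$, so a block of a filling contained in $Z$ would lie in a single fibre; this is impossible as the line is free. By Lemma~\ref{Lemma-step}, each step changes the chromatic number by at most one. Every integer from $c$ to $\Delta$ is therefore attained.
\end{proof}

Theorem~\ref{Thm-KTS} now follows from Lemma~\ref{Lemma-18} and Theorem~\ref{Thm-good}.

\section{Arbitrary block size and index}\label{general}

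It remains to find a good weight for every $(k,\lambda)$. As in~\cite{KeevashII,KeevashCol}, we represent each parallel class by an extra vertex, so that a block together with its class becomes a copy of $K_{k+1}$.

Consider multigraphs whose vertices are divided into parts numbered $0,1,\dots,c$. The {\em edge vector} $e(\Gamma)$ of such a multigraph $\Gamma$ lists the numbers $e_{ij}=e_{ji}$ of edges with ends in parts $i$ and $j$. The {\em degree vector} of a vertex $x$ is $(d_0(x);d_1(x),\dots,d_c(x))$, where $d_j(x)$ counts the edges from $x$ to part $j$. We say that $\Gamma$ is {\em $H$-divisible} if $e(\Gamma)$ is an integer multiple of $e(H)$, and the degree vector of each vertex of $\Gamma$ is an integer combination of degree vectors of vertices in the corresponding part of $H$. Copies of $H$ in $\Gamma$ are always required to respect the parts.

We use the following special case of Keevash's theorem on generalised partite decompositions of typical multigraphs~\cite[Theorem~7.8]{KeevashII}; see also~\cite[Section~3]{KeevashCol} for an account of the case without multiple edges. The multigraphs below have bounded multiplicities and are typical with error $O(1/n)$.

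\begin{theorem}[\cite{KeevashII}]\label{Thm-Keevash}
Fix a graph $H$ with parts numbered $0,\dots,c$, a constant $D$, and nonnegative integers $\lambda_{ij}=\lambda_{ji}$ which are positive exactly when $H$ has an edge with ends in parts $i$ and $j$. Let $n$ be sufficiently large, and let $V_0,\dots,V_c$ be disjoint sets with $n/|V(H)|\leq|V_i|\leq n$. Join any two distinct vertices $x\in V_i$ and $y\in V_j$ by $\lambda_{ij}$ edges, and form $\Gamma$ by deleting edges so that each vertex loses at most $D$. If $\Gamma$ is $H$-divisible, then its edges can be partitioned into copies of $H$.
\end{theorem}

The {\em pattern} of a block is the vector $\tau=(\tau_1,\dots,\tau_c)$ counting its points of each colour. We allow the following patterns, none of which is monochromatic:
\begin{itemize}
\item the six permutations of $(2,1,0)$, if $k=3$;
\item $(3,1)$ and $(1,3)$, if $k=4$;
\item $(j,k-j)$ for $1\leq j\leq k-1$, if $k\geq5$.
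\end{itemize}
Let $K_\tau$ be the complete graph with one vertex in part $0$ and $\tau_i$ vertices in part $i$ for $1\leq i\leq c$.

\begin{lemma}\label{Lemma-decomp}
Fix $k$, $\lambda$ and $D$, and let $v$ be sufficiently large. Let $V_0,\dots,V_c$ be disjoint sets, where $|V_0|$ is within $D$ of $\lambda v/(k-1)$ and the other sizes are within $D$ of $v/c$. Put $V=V_1\cup\dots\cup V_c$. Join any two points of $V$ by $\lambda$ edges, join each point of $V$ to each vertex of $V_0$ by one edge, and form $\Gamma$ by deleting edges so that each vertex loses at most $D$. Suppose that:
\begin{enumerate}
\item[a)] $d_1(x)+\dots+d_c(x)=(k-1)d_0(x)$ for each $x\in V$, and the degree $d(y)$ of each $y\in V_0$ is divisible by $k$;
\item[b)] if $k=3$, then $e_{12}=e_{13}=e_{23}=2e_{11}=2e_{22}=2e_{33}$;
\item[c)] if $k=4$, then $e_{12}=e_{11}+e_{22}$, $d_i(x)$ is even for $x\in V_i$ and $i\in\{1,2\}$, and $d_1(y)\equiv d(y)/4\pmod2$ for $y\in V_0$.
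\end{enumerate}
Then the edges of $\Gamma$ can be partitioned into copies of the graphs $K_\tau$ with $\tau$ allowed.
\end{lemma}

\begin{proof}
We first show that the degree vector of each vertex of $\Gamma$ is an integer combination of degree vectors from the corresponding part of the graphs $K_\tau$. By (a), subtracting a suitable integer multiple of any one of the latter leaves a vector with $d_0=0$ and coordinate sum zero. If $k\neq4$, all such vectors are generated by differences. For $k\geq5$ this is seen by comparing the patterns $(1,k-1)$ and $(2,k-2)$. For $k=3$, comparing $(2,1,0)$ with $(1,2,0)$ and $(2,0,1)$ with $(1,0,2)$ deals with parts $0$ and $1$, and the other parts are symmetric. If $k=4$, the differences generate the multiples of $(0;2,-2)$. By (c), such a multiple is what remains after subtracting $d_0(x)\cdot(1;0,3)$ for $x\in V_1$, or $d_0(x)\cdot(1;3,0)$ for $x\in V_2$, or $\frac{d(y)}4\cdot(0;1,3)$ for $y\in V_0$.

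Next we show that $e(\Gamma)$ lies in the lattice $\Lambda$ generated by the vectors $e(K_\tau)$. Both $\Gamma$ and each $K_\tau$ satisfy
\begin{equation}\label{eq-edges}
(k-1)e_{0i}=2e_{ii}+\sum_{j\notin\{0,i\}}e_{ij}\qquad(1\leq i\leq c).
\end{equation}
If $k=3$, take $e_{11}$ copies of each of $(2,1,0)$, $(0,2,1)$ and $(1,0,2)$. If $k=4$, then (c) and~\eqref{eq-edges} show that $3$ divides $e_{11}$ and $e_{22}$; take $e_{11}/3$ copies of $(3,1)$ and $e_{22}/3$ copies of $(1,3)$. In both cases the entries $e_{ij}$ with $i,j\geq1$ are correct, and the others follow from~\eqref{eq-edges}. If $k\geq5$, note that the vectors $(1,j,\binom j2)$ for $j=1,2,3$ form a basis of $\mathbb Z^3$. By (a), there are thus integers $n_j$ with
\[
\sum_{j=1}^3n_j\left(1,j,\binom j2\right)=\left(\frac{e_{01}+e_{02}}k,\ e_{01},\ e_{11}\right).
\]
Then $\sum_jn_je(K_{(j,k-j)})$ has the correct entries $e_{01}$, $e_{02}$ and $e_{11}$, and~\eqref{eq-edges} gives the remaining two.

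There is a probability distribution on the allowed patterns, with positive rational probabilities, such that for all $i\neq j$,
\begin{equation}\label{eq-distribution}
\mathbb E\tau_i=k/c,\qquad \mathbb E[\tau_i(\tau_i-1)]=\mathbb E[\tau_i\tau_j]=k(k-1)/c^2 .
\end{equation}
For $k\in\{3,4\}$ the uniform distribution works. For $k\geq5$ it suffices that $\tau_1$ is symmetric about $k/2$ with variance $k/4$. This can be arranged, because $k/4$ lies strictly between the least variance of a symmetric distribution on $\{1,\dots,k-1\}$, which is at most $1/4$, and the greatest, which is $(k/2-1)^2$. Let $H$ be a disjoint union of graphs $K_\tau$ in these proportions, with at least $2\lambda k$ vertices. The condition on part sizes in Theorem~\ref{Thm-Keevash} then holds with $n=\max_i|V_i|$.

By~\eqref{eq-distribution}, we have $e(\Gamma)=\frac{\lambda v^2}{k(k-1)}\,\mathbb Ee(K_\tau)+O(v)$. So for some integer $T$, the vector $e(\Gamma)-Te(H)$ is an element of $\Lambda$ of length $O(v)$. It follows that
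\[
e(\Gamma)-Te(H)=\sum_\tau m_\tau e(K_\tau)
\]
for integers $m_\tau=O(v)$. After decreasing $T$ by $O(v)$, we may assume that every $m_\tau\geq0$.

For each $\tau$, remove from $\Gamma$ the edges of $m_\tau$ copies of $K_\tau$. We do so one copy at a time, using only vertices which have so far been used fewer than $D'$ times. As there are $O(v)$ copies in all, a large enough constant $D'$ ensures that half of each part is always available. Each vertex has lost at most $D+kD'$ edges, so the next copy can always be found greedily. The remaining multigraph has edge vector $Te(H)$, and its degree vectors are still integer combinations of the required kind. It is therefore $H$-divisible, and Theorem~\ref{Thm-Keevash} completes the decomposition.
\end{proof}

In a decomposition given by Lemma~\ref{Lemma-decomp}, each clique meets $V$ in a block which is not monochromatic, where $V_i$ has colour $i$. The blocks whose cliques contain a given $y\in V_0$ partition the neighbourhood of $y$.

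\begin{lemma}\label{Lemma-allgood}
For all $k\geq3$ and $\lambda\geq1$, the integer $h=2k(k-1)$ is a good weight for $(k,\lambda)$.
\end{lemma}

\begin{proof}
For the frames we use Lemma~\ref{Lemma-decomp} with index $1$. Let $V$ consist of $n$ balanced groups of size $h$, and let $V_0$ contain $h/(k-1)$ vertices for each group. Delete the edges inside each group, and those between each group and its own vertices in $V_0$. Every vertex now has exactly $h(n-1)/c$ neighbours of each colour, and each point of $V$ has $h(n-1)/(k-1)$ neighbours in $V_0$. Conditions (a)--(c) follow, noting that $h=24$ when $k=4$. The decomposition gives a balanced frame of type $h^n$.

We turn to Definition~\ref{Def-good}(b). Call a coloured set of size $u$, where $k\mid u$, {\em standard} if its colour classes have the following sizes:
\begin{itemize}
\item $(u/3,u/3,u/3)$, if $k=3$;
\item $(u/2,u/2)$, if $k=4$ and $u\equiv 0\pmod 8$;
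\item $(u/2+1,u/2-1)$, if $k=4$ and $u\equiv4\pmod8$;
\item $(\lceil u/2\rceil,\lfloor u/2\rfloor)$, if $k\geq5$.
\end{itemize}
Let $w\leq h$ be admissible and let $W$ be standard of size $w$. If $U$ is balanced of size $hn$, then $V=U\cup W$ is standard of size $v=hn+w$. We construct both required designs at once, letting the hole $W'$ be either $\emptyset$ or $W$.

Start from the multigraph of Lemma~\ref{Lemma-decomp}, before any deletion, with $|V_0|=\lambda(v-1)/(k-1)$. If $W'=W$, delete all edges inside $W$, and all edges between $W$ and some $\lambda(w-1)/(k-1)$ vertices of $V_0$. A decomposition of the result into copies of $K_{k+1}$, each having one vertex in $V_0$ and at least two colours, gives the required design. Condition (a) holds, so we are done if $k\geq5$. For $k\in\{3,4\}$ we first choose some of the cliques by hand and remove their edges. This preserves (a), and each vertex will lie in a bounded number of the chosen cliques.

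Suppose that $k=3$. Partition $V\setminus W'$ into rainbow triples and take each triple $\lambda$ times. Extend these $\lambda(v-|W'|)/3\leq|V_0|$ blocks to cliques using distinct vertices of $V_0$. What remains on $V$ is a $\lambda$-fold complete multipartite graph with balanced parts, so (b) holds and Lemma~\ref{Lemma-decomp} applies.

Finally, suppose that $k=4$. Let $m=\lfloor v/8\rfloor-\lfloor|W'|/8\rfloor$. We choose blocks $A_i$ and $B_i$ of pattern $(2,2)$ in $V\setminus W'$, for $i\in\mathbb Z_m$, as follows. If $8\mid v$, then $V\setminus W'$ is balanced of size $8m$, and we let these blocks partition it. If $v\equiv4\pmod8$, label $4m$ points of $V\setminus W'$ by the pairs $(i,j)$ with $i\in\mathbb Z_m$ and $0\leq j\leq3$, using colour $1$ for even $j$ and colour $2$ for odd $j$. Then put
\[
A_i=\{(i,j)\mid0\leq j\leq3\},\qquad B_i=\{(i+j+1,j)\mid0\leq j\leq3\}.
\]
In either case, as $m\geq5$, no two of the blocks share a pair, and $A_i\cap B_i=\emptyset$. Assign $\lambda$ vertices of $V_0$ to each $i$, using $\lambda m\leq|V_0|$ distinct vertices in all. For each vertex $y$ assigned to $i$, remove the edges of the cliques on $A_i\cup\{y\}$ and $B_i\cup\{y\}$.

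It remains to check the three parts of (c). The complete graph on a standard set of size $u$ has $e_{12}-e_{11}-e_{22}=4\lfloor u/8\rfloor$. This quantity was thus $4\lambda m$ before the removal, and each of the $2\lambda m$ cliques reduces it by $2$, so it is now zero.

Next let $x\in V_i$. If $x\in W'$, then $d_i(x)=12\lambda n$. If $x\notin W'$, then $d_i(x)=\lambda(|V_i|-1-r)$, where $x$ lies in $r$ of the $2m$ chosen blocks. When $8\mid v$, the size $|V_i|$ is even and $r=1$; otherwise $|V_i|$ is odd and $r\in\{0,2\}$. In every case $d_i(x)$ is even.

Lastly, before the removal the neighbourhood of each $y\in V_0$ was one of the standard sets $V$ and $U$, so $d_1(y)\equiv d(y)/4\pmod2$. Removing two cliques at $y$ reduces the two sides by $4$ and $2$ respectively. Hence (c) holds and Lemma~\ref{Lemma-decomp} applies.
\end{proof}

Theorem~\ref{Thm-general} follows from Theorem~\ref{Thm-good} and Lemma~\ref{Lemma-allgood}.

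\begin{proof}[Proof of Corollary~\ref{Cor-threshold}]
Theorem~\ref{Thm-general} shows that $v_0(\delta)$ exists. Fix $C>k(k-1)/\lambda$. Since $v/\ln v$ is increasing for $v\geq3$, every $v\geq C\delta^{k-1}\ln\delta$ satisfies
\[
\frac{\lambda v}{k\ln v}\geq\left(\frac{C\lambda}{k(k-1)}-o(1)\right)\delta^{k-1}.
\]
Theorem~\ref{Thm-general} with $\eps$ small now gives the upper bound.

For the lower bound we use a theorem of Cooper and Mubayi~\cite{CM}. It states that if a $k$-uniform hypergraph has maximum degree $d$, and for $2\leq j\leq k-1$ each $j$-set lies in at most $d^{(k-j)/(k-1)}/f$ edges, where $f>1$, then its chromatic number is $O((d/\ln f)^{1/(k-1)})$. For the distinct blocks of a $(v,k,\lambda)$-BIBD we have $d=\Theta(v)$ and may take $f=d^{1/(k-1)}/\lambda$. So a $\delta$-chromatic design satisfies $\delta=O((v/\ln v)^{1/(k-1)})$, and hence $v=\Omega(\delta^{k-1}\ln\delta)$.
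\end{proof}

\section{Conclusion}\label{conclusion}

Theorem~\ref{Thm-four} shows that $v_0(4)\leq81$ for Kirkman triple systems. This falls short of the sharper conjecture, also made in~\cite{BCDP}, that every admissible order $v\geq33$ occurs. Since $4$-chromatic systems of order $33$ are identified there, six orders remain.

\begin{question}
Is there a $4$-chromatic {\rm KTS}$(v)$ for each $v\in\{39,45,51,57,69,75\}$?
\end{question}

Corollary~\ref{Cor-threshold} determines the growth of $v_0(\delta)$, but not its leading constant. A result of Schillewaert and Verstra\"ete~\cite{SV} implies that any $n$ points of a Steiner triple system include $(1-o(1))\sqrt{n\ln n}$ points containing no block. Removing such sets repeatedly gives a weak colouring with at most $(2+o(1))\sqrt{v/\ln v}$ colours. For Kirkman triple systems we therefore have
\[
\left(\tfrac12-o(1)\right)\delta^2\ln\delta\leq v_0(\delta)\leq(6+o(1))\delta^2\ln\delta .
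\]

\begin{question}
For Kirkman triple systems, is $v_0(\delta)=(6+o(1))\delta^2\ln\delta$?
\end{question}

\end{document}
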